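\documentclass[leqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Approximation of Lipschitz domains by a single convolution]{Approximation of Lipschitz domains and of their weak curvatures by a single convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Antonini's theorem on the inner and outer smooth approximation of a bounded Lipschitz domain, including the $W^{2,q}$ convergence of the boundary charts and the uniform isocapacitary estimate. The approximating domains are superlevel sets of the mollified characteristic function, and each estimate is carried out in one chart. The Lipschitz constant is preserved, and the isocapacitary estimate holds without error terms.
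\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the approximation of a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, by smooth domains $\omega_m\Subset\Omega\Subset\Omega_m$. Antonini \cite[Theorem 3.1]{A} proved that these can be chosen with controlled Lipschitz characteristics, and with boundary charts converging to those of $\Omega$ in $W^{1,p}$ for every finite $p$. If $\partial\Omega\in W^{2,q}$, his charts also converge in $W^{2,q}$. In that case he further bounds the isocapacitary functions of $\omega_m$ and $\Omega_m$ in terms of that of $\Omega$, namely
\begin{equation}\label{K}
\K_\Omega(r)=\sup_{x\in\partial\Omega}\ \sup_{\substack{E\subset B_r(x)\\ E\text{ compact}}}
\frac{\int_{\partial\Omega\cap E}|\B_\Omega|\,d\Hs^{n-1}}{\capa(E,B_r(x))},
\end{equation}
where $\B_\Omega$ is the weak second fundamental form of $\partial\Omega$. Functions of this type were introduced by Cianchi \& Maz'ya \cite{CM}. Uniform bounds for them allow one to carry second-order estimates for elliptic problems from smooth domains to rough ones. Our purpose is to give a simpler proof of Antonini's theorem.

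\medskip

The first-order theory goes back to Ne\v{c}as \cite{N}, Massari \& Pepe \cite{MP} and Doktor \cite{D}; see also Verchota \cite[Theorem 1.12]{V} and the historical account in \cite{A}. Its classical device is to mollify the characteristic function of $\Omega$ and take a superlevel set. Ball \& Zarnescu \cite{BZ} use a regularized distance instead, and reach domains of class $C^0$.

For weak curvatures a different route has been followed. Cianchi \& Maz'ya \cite{CM} mollify a single boundary chart, and refer to a partition of unity for the passage to a bounded domain. In \cite{A} the mollified charts are glued into a global defining function. Each of them must then be read in the coordinates of its neighbours. This requires a study of transversality, of transition maps depending on $m$, and of convolutions composed with such maps. The classical device is set aside in \cite{A}, since it did not appear to give information on curvatures.

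\medskip

We show that the classical device yields the whole theorem. Convolution with a radial kernel commutes with rigid motions, so it can be computed in any one chart and there is nothing to glue. In a chart $\phi$, the level set is the graph of a function whose gradient is a weighted mean of $\nabla\phi$. When this relation is differentiated, the derivative of the weight produces a term that is \emph{quadratic} in the oscillation of $\nabla\phi$. That term tends to zero in $L^q$ whenever $\nabla\phi\in W^{1,q}\cap L^\infty$, even for $q=1$.

The construction and its first-order properties are thus not new, although we prove everything we need about them. The idea of moving test functions from one graph to another by a vertical shear is taken from \cite{CM,A}. Our contribution is the Hessian estimate of Proposition \ref{second}, and the observation that both second-order conclusions follow directly from it. No result from the papers just cited is used in the proof.

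\subsection*{Plan of the paper}
Section \ref{sec:not} fixes the notation. Section \ref{sec:main} contains the statement, its comparison with \cite{A} and an outline of the argument. In Section \ref{sec:aux} we treat the subgraph of one Lipschitz function, and in Section \ref{sec:proof} we deduce the theorem.

\section{Basic notation and definitions}\label{sec:not}

\begin{itemize}
\item We write $x=(x',x_n)\in\R^{n-1}\times\R$. Open balls are denoted by $B_r(x)$ in $\R^n$ and by $B'_r(x')$ in $\R^{n-1}$, and the centre is dropped when it is the origin. Matrices carry the Frobenius norm.

\item For a function $f$ of $x'$, we let $G_f=\{x_n=f(x')\}$ and $S_f=\{x_n<f(x')\}$. For $h\in\R^{n-1}$ we put $\delta_hf=f(\cdot+h)-f$, also when $f$ is vector or matrix valued.

\item The symbols $d_A$, $|A|$ and $\chi_A$ stand for the diameter, the measure and the characteristic function of a set $A$, and $\dist_\Hs$ for the Hausdorff distance.

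\item We fix a radial function $\rho\in C^\infty(\R^n)$, positive in $B_1$ and zero elsewhere, with $\int\rho=1$. As usual, $\rho_\eps(x)=\eps^{-n}\rho(x/\eps)$.

\item For a compact subset $E$ of a ball $B$, $\capa(E,B)$ is the infimum of $\int|\nabla v|^2dx$ among the Lipschitz functions $v$ with compact support in $B$ and $v\ge1$ on $E$. In \eqref{K} we read $0/0$ as $0$. The function $\K_\Omega$ takes values in $[0,\infty]$, and it is nondecreasing because capacity does not increase when $B$ is enlarged.

\item Given $L>0$, we let $Z_r=B'_r\times\big(-(1+L)r,(1+L)r\big)$, so that $B_r\subset Z_r$ and $Z_r+B_s\subset Z_{r+s}$. The letter $C$ denotes constants depending only on $n$ and $L$.
\end{itemize}

We say that a continuous function $f$ \emph{describes} an open set $D$ in $Z_r$ if $|f|<(1+L)r$ on $B'_r$ and $D\cap Z_r=S_f\cap Z_r$. In this case $\partial D\cap Z_r=G_f\cap Z_r$, and $D\cap Z_r$ is connected.

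\begin{definition}[Lipschitz characteristic]
Let $L>0$ and $R\in(0,1)$. A connected open set $\Omega$ is a Lipschitz domain with characteristic $(L,R)$ if each point of $\partial\Omega$ is the origin of an orthogonal coordinate system in which $\Omega$ is described in $Z_R$ by an $L$-Lipschitz function $\phi$ with $\phi(0')=0$. Such a function, together with its coordinate system, is called a \emph{chart}.
\end{definition}

A chart also describes $\Omega$ in $Z_r$ for every $r<R$, so this is the notion used in \cite{A}. We always extend charts to $L$-Lipschitz functions on $\R^{n-1}$, by the formula $\inf_{y'\in B'_R}\{\phi(y')+L|x'-y'|\}$.

\begin{definition}[Weak curvature]
Let $1\le q<\infty$. We write $\partial\Omega\in W^{2,q}$ if the charts can be taken in $W^{2,q}(B'_R)$. The norm of the weak second fundamental form at $(x',\phi(x'))$ is then defined almost everywhere by
\[
|\B_\Omega|=\frac{\sqrt{\tr\big((g^{-1}\nabla^2\phi)^2\big)}}{\sqrt{1+|\nabla\phi|^2}},
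\qquad g=I+\nabla\phi\otimes\nabla\phi .
\]
\end{definition}

The choice of charts is immaterial here. Indeed, a chart lies in $W^{2,q}_{\rm loc}$ exactly when the unit normal $\nu=(-\nabla\phi,1)/\sqrt{1+|\nabla\phi|^2}$ lies in $W^{1,q}_{\rm loc}$, and $|\B_\Omega|$ is the norm of the tangential differential of $\nu$. By the chain rule, neither is affected by a bi-Lipschitz change of parameters. In particular, all charts of a $W^{2,q}$ domain belong to $W^{2,q}_{\rm loc}(B'_R)$.

The eigenvalues $\lambda_i$ of $g^{-1}$ lie in $[(1+L^2)^{-1},1]$, and in an orthonormal eigenbasis the trace above is $\sum_{i,j}\lambda_i\lambda_j(\partial_{ij}\phi)^2$. Hence, if $\Gamma$ is the graph of $\phi$ over a compact set $F\subset B'_R$, the area formula gives
\begin{equation}\label{BH}
\int_\Gamma|\B_\Omega|\,d\Hs^{n-1}\le\int_F|\nabla^2\phi|\,dx'\le(1+L^2)\int_\Gamma|\B_\Omega|\,d\Hs^{n-1}.
\end{equation}

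\section{Main result}\label{sec:main}

We shall prove the following form of Antonini's theorem.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with characteristic $(L,R)$.

\noindent{\rm (i)} There are bounded domains $\omega_m\Subset\Omega\Subset\Omega_m$, $m\in\N$, with $C^\infty$ boundaries and Lipschitz characteristic $(L,R/2)$, such that
\begin{gather}
d_{\omega_m}\le d_{\Omega_m}\le 2d_\Omega,\qquad \lim_{m\to\infty}|\Omega_m\setminus\omega_m|=0,\label{size}\\
\dist_\Hs(\omega_m,\Omega)+\dist_\Hs(\Omega_m,\Omega)\le \frac Lm\qquad\text{for all }m.\label{haus}
\end{gather}
Moreover, there are radii $R_m\uparrow R$, $R_m>3R/4$, with the following property. In the coordinates of any chart $\phi$ of $\Omega$, the sets $\Omega_m$ and $\omega_m$ are described in $Z_{R_m}$ by $L$-Lipschitz functions $\psi_m,\varphi_m\in C^\infty(\R^{n-1})$, and
\begin{equation}\label{conv1}
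\psi_m\to\phi,\quad\varphi_m\to\phi\qquad\text{in }W^{1,p}(B'_{R-\eps_0})
\end{equation}
for all $p\in[1,\infty)$ and $\eps_0\in(0,R/2)$. The cylinders $Z_{R/2}$ of finitely many charts, chosen independently of $m$, cover $\partial\Omega\cup\partial\Omega_m\cup\partial\omega_m$.

\noindent{\rm (ii)} Suppose also that $\partial\Omega\in W^{2,q}$, with $q\in[1,\infty)$. Then, for every chart $\phi$ and every $\eps_0\in(0,R/2)$,
\begin{equation}\label{conv2}
\psi_m\to\phi,\quad\varphi_m\to\phi\qquad\text{in }W^{2,q}(B'_{R-\eps_0}).
\end{equation}
Furthermore,
\begin{equation}\label{isocap}
\K_{\Omega_m}(r)+\K_{\omega_m}(r)\le C(n,L)\,\K_\Omega\big((1+2L)r\big)
\qquad\text{for all $m\in\N$ and $0<r\le R/2$.}
\end{equation}
\end{theorem}

This statement contains \cite[Theorem 3.1]{A}. There the right-hand side of \eqref{haus} is $12L\sqrt{1+L^2}/m$, and the approximating domains have Lipschitz constant at most $c(n)(1+L^2)$ and radius at least $R/(c(n)(1+L^2))$. The right-hand side of \eqref{isocap} is replaced by
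\[
\widehat c\,\Big\{\K_\Omega\big(\widehat c\,(r+\tfrac1m)\big)+r\Big\},\qquad \widehat c=\widehat c(n,L,R,d_\Omega),
\]
with $r\log(1+1/r)$ as the last summand when $n=2$. That bound follows from \eqref{isocap} since $\K_\Omega$ is nondecreasing.

If $\eps_0$ is prescribed, one can arrange that $R_m\ge R-\eps_0$ for all $m$ by discarding finitely many terms, which preserves every assertion. The proof also gives \eqref{haus} for the boundaries and for the complements, so the convention adopted for the Hausdorff distance of open sets does not matter.

\medskip

\noindent\textbf{Outline of the proof.}
We take $\Omega_m=\{u_m>\tau\}$ and $\omega_m=\{u_m>1-\tau\}$, where $u_m$ is the mollification of $\chi_\Omega$ at a scale proportional to $1/m$, and
\begin{equation}\label{tau}
\tau=\frac12\int_{\{z_n>L|z'|\}}\rho(z)\,dz\in\big(0,\tfrac14\big).
\end{equation}
With this choice $\partial\Omega$ lies strictly between the two level sets. In a chart, $u_m$ is the mollification of a subgraph. Differentiating the equation of its level set once gives Part (i), and differentiating it twice gives \eqref{conv2}. The second differentiation also bounds the new curvature by translates of the old one, which yields \eqref{isocap}.

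\section{Auxiliary results}\label{sec:aux}

In this section $\phi:\R^{n-1}\to\R$ is $L$-Lipschitz, $\eps>0$, $t\in\{\tau,1-\tau\}$, and
\[
u=\chi_{S_\phi}*\rho_\eps\in C^\infty(\R^n).
\]
All integrals in $dz'$ are taken over $B'_1$.

\begin{proposition}\label{first}
There is an $L$-Lipschitz function $\psi\in C^\infty(\R^{n-1})$ such that $\{u>t\}=S_\psi$. It satisfies $\psi>\phi$ if $t=\tau$, and $\psi<\phi$ if $t=1-\tau$. Moreover,
\begin{equation}\label{grad}
|\psi-\phi|\le(1+L)\eps,\qquad\text{and}\qquad
|\nabla\psi-\nabla\phi|\le C\int|\delta_{\eps z'}\nabla\phi|\,dz'\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\R^n$, consider the $L$-Lipschitz function $\sigma_x(z')=\big(\phi(x'+\eps z')-x_n\big)/\eps$. Since $\rho$ is even, and $x+\eps z\in S_\phi$ if and only if $z\in S_{\sigma_x}$, we have
\begin{equation}\label{u}
u(x)=\int_{S_{\sigma_x}}\rho(z)\,dz=\int\Big(\int_{-\infty}^{\sigma_x(z')}\rho(z',s)\,ds\Big)dz'.
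\end{equation}
The inner integral is Lipschitz in $x$, uniformly in $z'$. At any given $x$ it is differentiable for a.e.\ $z'$, by Rademacher's theorem. Dominated convergence therefore gives
\begin{equation}\label{du}
\nabla u(x)=\frac1\eps\int\rho\big(z',\sigma_x(z')\big)\,\big(\nabla\phi(x'+\eps z'),-1\big)\,dz'
\qquad\text{for every }x.
\end{equation}

We claim that there is $\kappa=\kappa(n,L)>0$ such that
\begin{equation}\label{kappa}
-\eps\,\partial_nu(x)=\int\rho\big(z',\sigma_x(z')\big)\,dz'\ge\kappa\qquad\text{whenever }u(x)=t.
\end{equation}
Fix $\theta=\theta(n,L)\in(0,1)$ with $\int_{B_\theta}\rho>1-\tau$. If the graph of $\sigma_x$ missed $B_\theta$, this ball would lie entirely below or entirely above it, and \eqref{u} would give $u(x)>1-\tau$ or $u(x)<\tau$. So some point $(z_0',\sigma_x(z_0'))$ belongs to $B_\theta$. Over the ball $|z'-z_0'|<\frac{1-\theta}{2(1+L)}$ the graph then stays in $B_{(1+\theta)/2}$, where $\rho$ has a positive lower bound. This proves \eqref{kappa}.

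By \eqref{u}, the function $u(x',\cdot)$ is nonincreasing. It equals $1$ for $x_n\le\phi(x')-(1+L)\eps$, and $0$ for $x_n\ge\phi(x')+(1+L)\eps$. By \eqref{kappa} it takes the value $t$ at exactly one point $\psi(x')$, and $\psi$ is smooth by the implicit function theorem. Thus $\{u>t\}=S_\psi$, and the first bound in \eqref{grad} holds. If $x_n=\phi(x')$, then $|\sigma_x(z')|\le L|z'|$, so $2\tau\le u(x)\le1-2\tau$ by \eqref{tau} and \eqref{u}. This gives the sign of $\psi-\phi$.

Finally, define the following functions of $(x',z')$:
\[
\sigma=\frac{\phi(x'+\eps z')-\psi(x')}{\eps},\qquad
w=\eps\,\nabla_{x'}\sigma=\nabla\phi(x'+\eps z')-\nabla\psi(x').
\]
Differentiating $u(x',\psi(x'))=t$ and using \eqref{du}, we find
\begin{equation}\label{key}
\int\rho(z',\sigma)\,w\,dz'=0\qquad\text{for every }x'.
\end{equation}
In other words, $\nabla\psi(x')$ is the mean of $\nabla\phi(x'+\eps z')$ with respect to a probability density on $B'_1$ proportional to $\rho(z',\sigma)$. Hence $|\nabla\psi|\le L$. By \eqref{kappa} this density is at most $\kappa^{-1}\max\rho$, and subtracting $\nabla\phi(x')$ gives the second bound in \eqref{grad}.
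\end{proof}

The next estimate is the source of both assertions in Part (ii) of the theorem.

\begin{proposition}\label{second}
Assume in addition that $\phi\in W^{2,q}_{\rm loc}(B'_R)$, with $1\le q<\infty$ and $R>\eps$. Then, for every compact set $F\subset B'_{R-\eps}$,
\begin{equation}\label{hess}
\|\nabla^2\psi-\nabla^2\phi\|_{L^q(F)}\le
C\sup_{|h|\le\eps}\Big\{\|\delta_h\nabla^2\phi\|_{L^q(F)}
+\big\|\,|\nabla^2\phi|\,|\delta_h\nabla\phi|\,\big\|_{L^q(F)}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
As functions of $x'\in B'_{R-\eps}$, the factor $\rho(z',\sigma)$ is bounded and Lipschitz, and $w$ belongs to $W^{1,q}_{\rm loc}$, with bounds uniform in $z'\in B'_1$. By the product rule and Fubini's theorem, we may take the weak derivative of \eqref{key} under the integral sign. Since
\[
\nabla_{x'}\sigma=\frac w\eps,\qquad
\nabla_{x'}w=\delta_{\eps z'}\nabla^2\phi-(\nabla^2\psi-\nabla^2\phi),
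\]
we obtain, a.e.\ in $B'_{R-\eps}$,
\begin{equation}\label{ident}
(\nabla^2\psi-\nabla^2\phi)\int\rho(z',\sigma)\,dz'
=\int\rho(z',\sigma)\,\delta_{\eps z'}\nabla^2\phi\,dz'
+\frac1\eps\int\partial_n\rho(z',\sigma)\,w\otimes w\,dz'.
\end{equation}
The integral on the left is at least $\kappa$. Also $w=\delta_{\eps z'}\nabla\phi-(\nabla\psi-\nabla\phi)$, so \eqref{grad} and the Cauchy--Schwarz inequality give $\int|w|^2dz'\le C\int|\delta_{\eps z'}\nabla\phi|^2dz'$. Therefore
\begin{equation}\label{point}
|\nabla^2\psi-\nabla^2\phi|\le C\int\Big(|\delta_{\eps z'}\nabla^2\phi|+\frac1\eps\,|\delta_{\eps z'}\nabla\phi|^2\Big)dz'.
\end{equation}
For $|h|\le\eps$ we have $\delta_h\nabla\phi=\int_0^1(\nabla^2\phi+\delta_{sh}\nabla^2\phi)\,h\,ds$ a.e.\ in $B'_{R-\eps}$. Using this for one factor of the square, together with $|\delta_h\nabla\phi|\le2L$, we get
\[
\frac1\eps\,|\delta_h\nabla\phi|^2\le|\nabla^2\phi|\,|\delta_h\nabla\phi|+2L\int_0^1|\delta_{sh}\nabla^2\phi|\,ds.
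\]
We insert this in \eqref{point} with $h=\eps z'$, and \eqref{hess} follows from Minkowski's integral inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Definition of the approximating sets}
Choose a compact connected set $Q\subset\Omega$ containing $\{x\in\Omega:\dist(x,\partial\Omega)\ge R/2\}$. For instance, cover the latter set by finitely many closed balls contained in $\Omega$, and join them by paths in $\Omega$. For $m\in\N$ let
\[
\eps=\eps_m=\frac1m\min\Big\{\dist(Q,\partial\Omega),\ \frac{\min\{L,R\}}{4(1+L)}\Big\},\qquad R_m=R-\eps_m,
\]
so that $\eps<R/4$. Define
\[
u_m=\chi_\Omega*\rho_{\eps},\qquad\Omega_m=\{u_m>\tau\},\qquad\omega_m=\{u_m>1-\tau\}.
\]
We treat these two bounded open sets together, writing $D=\{u_m>t\}$ for either of them. Outside the strip $U_\eps=\{x:\dist(x,\partial\Omega)<\eps\}$ we have $u_m=\chi_\Omega$, while $u_m=t$ on $\partial D$. Hence
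\begin{equation}\label{strip}
Q\subset D\qquad\text{and}\qquad
\Sigma:=\partial\Omega\cup\partial D\cup(D\setminus\Omega)\cup(\Omega\setminus D)\subset U_\eps.
\end{equation}

Let $\phi$ be any chart of $\Omega$. Since $\rho$ is radial and $Z_{R_m}+B_\eps\subset Z_R$, in its coordinates we have $u_m=\chi_{S_\phi}*\rho_\eps$ on $Z_{R_m}$. The function $\psi$ of Proposition \ref{first} satisfies $|\psi|\le LR_m+R/4<(1+L)R_m$ on $B'_{R_m}$. Consequently,
\begin{equation}\label{describe}
\psi\text{ describes $D$ in }Z_{R_m}.
\end{equation}
We call this function $\psi_m$ when $D=\Omega_m$, and $\varphi_m$ when $D=\omega_m$.

By a \emph{chart near $x$} we mean a chart of $\Omega$ whose origin is a point of $\partial\Omega$ closest to $x$. In its coordinates $|x|=\dist(x,\partial\Omega)$.

\subsection{The approximating sets are smooth domains}
Let $x\in\partial D$. In a chart near $x$ we have $|x|<\eps<R/4$, so
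\begin{equation}\label{fit}
x+Z_{R/2}\subset Z_{R_m}.
\end{equation}
After moving the origin to $x$, the set $D$ is thus described in $Z_{R/2}$ by $\psi(x'+\cdot)-\psi(x')$. This function is smooth, $L$-Lipschitz and zero at $0'$. So $\partial D$ is smooth, and $D$ is a domain with characteristic $(L,R/2)$ once we know that it is connected.

To check this, we show that each $x\in D$ lies in the component of $D$ containing $Q$. If $\dist(x,\partial\Omega)\ge R/2$, then $x\in\Omega$ by \eqref{strip}, and so $x\in Q$. Otherwise, take a chart near $x$ and let $P=\big(0',-(1+L)R/2\big)$. The ball $B_{R/2}(P)$ is contained in $S_\phi\cap Z_R\subset\Omega$, whence $P\in Q$. Both $x$ and $P$ belong to $D\cap Z_{R_m}$, which is connected by \eqref{describe}.

\subsection{Approximation properties}
Let $x\in\Sigma$, and take a chart near $x$. By \eqref{strip} and \eqref{describe}, $x$ lies on the vertical segment with endpoints
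\[
(x',\phi(x'))\in\partial\Omega\qquad\text{and}\qquad(x',\psi(x'))\in\partial D.
\]
This segment has length at most $(1+L)\eps\le L/(4m)$. Every point of $\Sigma$ is therefore within $L/(4m)$ of both boundaries. This proves \eqref{haus}, as well as its analogues for boundaries and complements.

A point of $\overline\Omega\setminus\Omega_m$ or of $\overline{\omega_m}\setminus\Omega$ would belong to the corresponding set $\Sigma$. In a chart near it, it would contradict the inequalities $\varphi_m<\phi<\psi_m$. Hence $\omega_m\Subset\Omega\Subset\Omega_m$.

We saw that $\Omega$ contains a ball of radius $R/2$, so \eqref{strip} gives $d_{\Omega_m}\le d_\Omega+2\eps\le2d_\Omega$. It also gives $|\Omega_m\setminus\omega_m|\le|U_{\eps_m}|\to|\partial\Omega|=0$, and \eqref{size} follows.

Next, cover $\partial\Omega$ by finitely many balls $B_{R/4}(x^i)$ with $x^i\in\partial\Omega$. The cylinders $Z_{R/2}$ of charts with origins $x^i$ then cover $U_{R/4}$, which contains the three boundaries for every $m$.

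Lastly, fix a chart $\phi$ and let $F$ be the closure of $B'_{R-\eps_0}$. By \eqref{grad}, $\psi\to\phi$ uniformly as $m\to\infty$, and
\[
\|\nabla\psi-\nabla\phi\|_{L^p(F)}\le C\sup_{|h|\le\eps_m}\|\delta_h\nabla\phi\|_{L^p(F)}\to0
\]
by the continuity of translations in $L^p$. This is \eqref{conv1}, and Part (i) is proved.

\subsection{Curvature convergence}
From now on $\partial\Omega\in W^{2,q}$. With $\phi$ and $F$ as in the last paragraph, \eqref{hess} applies for all large $m$. The first term in its braces tends to zero as $h\to0$, by the continuity of translations. For every $k>0$, the second term is at most
\[
k\,\|\delta_h\nabla\phi\|_{L^q(F)}+2L\,\|\nabla^2\phi\|_{L^q(F\cap\{|\nabla^2\phi|>k\})}.
\]
Letting $h\to0$ and then $k\to\infty$, we see that it tends to zero as well. Together with \eqref{conv1}, this proves \eqref{conv2}.

\subsection{The isocapacitary estimate}
Let $\Lambda=1+2L$ and $0<r\le R/2$. We may assume that $\K_\Omega(\Lambda r)<\infty$. Take $x\in\partial D$, a compact set $E\subset B_r(x)$, and a chart $\phi$ near $x$. By \eqref{fit} and \eqref{describe}, $\partial D\cap E$ is the graph of $\psi$ over a compact set $F\subset B'_{R-\eps}$. We apply \eqref{BH} to $\psi$, and then \eqref{hess} with $q=1$ and $|\delta_h\nabla\phi|\le2L$. This gives
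\begin{equation}\label{transl}
\int_{\partial D\cap E}|\B_D|\,d\Hs^{n-1}\le\int_F|\nabla^2\psi|\,dy'\le C\sup_{|h|\le\eps}\int_{F+h}|\nabla^2\phi|\,dy'.
\end{equation}

Fix $h$ with $|h|\le\eps$, and consider the bijection of $\R^n$ defined by
\[
\Phi(y)=\big(y'+h,\ y_n-\psi(y')+\phi(y'+h)\big).
\]
It preserves Lebesgue measure, and both $\Phi$ and $\Phi^{-1}$ are $\Lambda$-Lipschitz. In particular, it maps $B_r(x)$ into $B_{\Lambda r}(\Phi(x))$. Replacing a test function $v$ by $v\circ\Phi^{-1}$, we find
\[
\capa\big(\Phi(E),B_{\Lambda r}(\Phi(x))\big)\le\Lambda^2\capa\big(E,B_r(x)\big).
\]
Moreover, $\Phi(x)=(x'+h,\phi(x'+h))\in\partial\Omega$, and $\partial\Omega\cap\Phi(E)$ contains the graph of $\phi$ over $F+h\subset B'_R$. Hence, by \eqref{BH} and \eqref{K},
\[
\int_{F+h}|\nabla^2\phi|\,dy'\le(1+L^2)\int_{\partial\Omega\cap\Phi(E)}|\B_\Omega|\,d\Hs^{n-1}
\le(1+L^2)\,\Lambda^2\,\K_\Omega(\Lambda r)\,\capa\big(E,B_r(x)\big).
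\]
We insert this bound in \eqref{transl} and take the supremum over $E$ and $x$, obtaining $\K_D(r)\le C\,\K_\Omega(\Lambda r)$. Adding the inequalities for $D=\Omega_m$ and $D=\omega_m$ gives \eqref{isocap}. \qed

\end{document}
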